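\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dpi}{\dd_\pi}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}

\title{Holonomicity of Hilbert schemes via a nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

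\begin{document}
\maketitle

\begin{abstract}
Matviichuk, Pym and Schedler proved that the Hilbert schemes of points of a
Poisson surface are all holonomic exactly when the anticanonical curve is at
worst nodal, and that this is also equivalent to the local finiteness of their
characteristic symplectic leaves. We give a short proof. We first show that on
any Poisson manifold, a relation among the symbols of the Hamiltonian vector
fields produces an equation for the characteristic variety. For Hilbert
schemes, the identity $\det(1-AB)=\det(1-BA)$ supplies enough relations to
confine the characteristic variety to a nilpotent cone, which is seen to be
isotropic by putting matrices in triangular form.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a Poisson surface, by which we mean a connected complex manifold of
dimension two with a nonzero holomorphic bivector $\sigma$, and let
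$D\subset S$ be the divisor of zeros of $\sigma$. (Smooth algebraic surfaces
are treated as complex manifolds.) Adding $n$ copies of $\sigma$ gives a
Poisson structure on the space of $n$ distinct unordered points of $S$.
Bottacin~\cite{Bottacin} showed that it extends to the Hilbert scheme
$S^{[n]}$, as Beauville~\cite{Beauville} had done in the symplectic case. The
purpose of this paper is to give a short proof of the theorem of
Matviichuk--Pym--Schedler~\cite{MPS} that determines when these Poisson
manifolds are holonomic. We recall the statement in
Section~\ref{sec:intro-hol}, and describe the two ingredients of the proof in
Sections~\ref{sec:intro-eq} and~\ref{sec:intro-nil}.

\subsection{Holonomicity and characteristic leaves}\label{sec:intro-hol}

For a holomorphic Poisson manifold $(W,\pi)$, let $\cM^\bullet$ be the sheaf of
differential operators $\cO_W\to\wedge^\bullet\cT_W$. Composition with the
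Lichnerowicz differential $\dpi$ makes it a complex of right
$\mathcal{D}_W$-modules. The union of the characteristic varieties of its
cohomology modules is a coisotropic subvariety $\Char(\pi)\subset T^*W$.
Following Pym--Schedler~\cite{PS}, one calls $\pi$ \defn{holonomic} if this
subvariety is Lagrangian, or equivalently if $\dim\Char(\pi)\le\dim W$.

A local volume form determines the \defn{modular vector field} $\zeta$, for
which $\zeta(g)$ is the divergence of the Hamiltonian vector field
$\{g,-\}$~\cite{Weinstein}. A symplectic leaf is \defn{characteristic} if
$\zeta$ is tangent to it; this does not depend on the volume form.

\begin{theorem}[{\cite[Theorem 1.4]{MPS}}]\label{thm:main}
The following conditions on a Poisson surface $(S,\sigma)$ are equivalent:
\begin{enumerate}
\item All of the Poisson manifolds $S^{[n]}$, $n\ge0$, are holonomic.
\item For all $n\ge0$, each germ of $S^{[n]}$ has finitely many characteristic
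symplectic leaves.
\item Every singular point of the divisor $D$ is a node.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication from 3 to 1. In~\cite{MPS},
it is obtained by computing the bracket in Ellingsrud--Str\o{}mme coordinates,
degenerating it to a toric bracket by a combinatorial analysis of its weights,
and applying the holonomicity criterion for normal crossings divisors
from~\cite{Torelli}. The hypothesis of that criterion is then checked by an
induction involving interval exchange transformations. None of these steps is
needed here: we bound $\Char(\pi)$ directly.

We use no result of~\cite{MPS} or~\cite{Torelli}. Besides textbook material and
the existence of the structures of Beauville and Bottacin, we quote one general
fact~\cite[Theorem 3.4(2)]{PS}: \emph{the variety $\Char(\pi)$ contains the
conormal bundle of each characteristic leaf, and consequently a holonomic
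Poisson manifold has locally finitely many characteristic leaves.} As
in~\cite{MPS}, this is the implication from 1 to 2; it plays no other role.

\subsection{Equations for the characteristic variety}\label{sec:intro-eq}

View $\Sym\cT_W$ as the sheaf of fibrewise polynomial functions on $T^*W$, and
let $\cJ$ be the ideal generated by the Hamiltonian vector fields. Its zero set
is $\Sigma=\ker\pi^\sharp$, where $\pi^\sharp(\dd g)=\{g,-\}$. Pym and
Schedler used homotopy formulae to show that $\cJ$ and $\zeta$ vanish on
$\Char(\pi)$~\cite[Lemma 2.4 and Theorem 3.4(1)]{PS}. In
Section~\ref{sec:equations} we extend their method to homotopies of higher
order.

\begin{theorem}\label{thm:equations}
Let $(W,\pi)$ be a Poisson manifold with a volume form, and let $\alpha$ be a
section of $\Sym^m\cT_W\otimes\Omega^1_W$, viewed as a polynomial map
$\xi\mapsto\alpha(\xi)$ from each cotangent space to itself. If the function
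$\pi(\alpha(\xi),\xi)$ lies in $\cJ^2$, then the function
$\langle\alpha(\xi),\zeta\rangle$ vanishes on $\Char(\pi)$.
\end{theorem}

The choice $\alpha(\xi)=\xi$ recovers the equation $\zeta=0$. A more suggestive
example is the dual of a finite-dimensional associative algebra, where we may
take $\alpha(\xi)=\xi^m$ and obtain the equations $\tr\ad(\xi^m)=0$. Hilbert
schemes turn out to behave in a similar way.

\subsection{The nilpotent cone}\label{sec:intro-nil}

Everything reduces to the case $S=\CC^2$ and
$\sigma=f\,\partial_x\wedge\partial_y$ with $f=xy$. Put $O=\CC[x,y]$.
Beauville's symplectic form identifies the cotangent space at an ideal
$I\in(\CC^2)^{[n]}$ with the tangent space $\Hom_O(I,O/I)$, and $\Sigma$ with
the set of pairs $(I,v)$ such that $fv=0$. For such a pair, $g\mapsto v(fg)$
defines an endomorphism of the module $(I:f)/I$. The \defn{nilpotent cone} is
the locus $\cN\subset\Sigma$ where this endomorphism is nilpotent. In
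Sections~\ref{sec:matrices} and~\ref{sec:cone} we prove the following.

\begin{theorem}\label{thm:cone}
For the Poisson structure $\pi$ on $(\CC^2)^{[n]}$ induced by
$xy\,\partial_x\wedge\partial_y$, the nilpotent cone $\cN$ is an isotropic
subvariety of the cotangent bundle, and it contains $\Char(\pi)$.
\end{theorem}

Proving holonomicity by means of an isotropic nilpotent cone, and proving
isotropy by means of invariant flags, are familiar ideas from the work of
Laumon~\cite{Laumon}, Lusztig~\cite{Lusztig} and Ginzburg~\cite{Ginzburg} on
moduli of bundles and quiver representations. We deduce
Theorem~\ref{thm:main} in Section~\ref{sec:holonomicity}, where the remaining
implication is settled using a family of ideals borrowed from~\cite{MPS}.

\section{Equations for the characteristic variety}\label{sec:equations}

\subsection{Homotopies and symbols}

Choose local coordinates $z^1,\dots,z^r$ on $W$ in which the volume form is
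$\dd z^1\wedge\dots\wedge\dd z^r$. Write $\partial_i=\partial/\partial z^i$,
let $\xi_i$ be its symbol, and put
\[
\pi^{jk}=\{z^j,z^k\},\qquad \widehat H^j=\sum_k\pi^{jk}\partial_k,\qquad
H^j=\sum_k\pi^{jk}\xi_k,\qquad \zeta^j=\sum_k\partial_k\pi^{jk}.
\]
Thus the $H^j$ generate $\cJ$, and the $\zeta^j$ are the components of $\zeta$.
The symbol of a commutator is given by the canonical bracket
$\{p,q\}_0=\sum_l(\partial_{\xi_l}p\,\partial_lq-\partial_lp\,\partial_{\xi_l}q)$,
and the Jacobi identity for $\pi$ says that
\begin{equation}\label{eq:jacobi}
\{H^j,H^k\}_0=\sum_i(\partial_i\pi^{jk})H^i.
\end{equation}
The fibre $\fg_z$ of $\Sigma$ over $z\in W$ is a Lie algebra (the conormal Lie
algebra), with bracket
$[\beta,\gamma]_i=\sum_{j,k}(\partial_i\pi^{jk})\beta_j\gamma_k$.

Let $\theta_j$ be exterior multiplication by $\partial_j$, and let $\iota^i$ be
contraction with $\dd z^i$. Letting scalar operators act on the coefficients of
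polyvectors, we have, up to an overall sign convention,
\begin{equation}\label{eq:dpi}
\dpi=\sum_j\theta_j\widehat H^j+Q,\qquad
Q=-\tfrac12\sum_{i,j,k}(\partial_i\pi^{jk})\,\theta_j\theta_k\iota^i .
\end{equation}

\begin{lemma}\label{lem:homotopy}
Let $h$ be a differential operator on $\wedge^\bullet\cT_W$ such that
$\dpi h+h\dpi$ has order at most $m$, and let $\tau$ be the order-$m$ symbol of
the latter, a square matrix over $\Sym\cT_W$. Then $\det\tau$ vanishes on
$\Char(\pi)$.
\end{lemma}

\begin{proof}
Filter the coboundaries and cocycles
$\mathcal B\subset\mathcal Z\subset\cM^\bullet$ by order. These filtrations are
good, so $\Char(\pi)$ is the support of $\gr\mathcal Z/\gr\mathcal B$. Since
$\dpi h+h\dpi$ maps $\mathcal Z$ into $\mathcal B$, its symbol $\tau$ maps
$\gr\mathcal Z$ into $\gr\mathcal B$. By Cayley--Hamilton, $\det\tau$ is a
polynomial in $\tau$ over $\Sym\cT_W$ with no constant term, so it annihilates
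the quotient.
\end{proof}

For $h=\iota^j$ and $m=1$, the symbol $\tau$ is the scalar $H^j$. Hence
$\Char(\pi)\subset\Sigma$.

\subsection{The homotopy attached to a syzygy}

By a \defn{syzygy} we mean a tuple $(\alpha_i)$ in $\Sym\cT_W$ such that
$\sum_i\alpha_iH^i=0$.

\begin{proof}[Proof of Theorem~\ref{thm:equations}]
Write $\alpha=\sum_i\alpha_i\,\dd z^i$. The hypothesis is that
$\sum_i\alpha_iH^i\in\cJ^2$. After subtracting degree-$m$ elements of $\cJ$
from the $\alpha_i$, which changes nothing on $\Sigma$, we may assume that
$\alpha$ is a syzygy. Let $A_i$ be the operator obtained from $\alpha_i$ by
substituting $\partial$ for $\xi$, with derivatives on the right, and put
$h=\sum_i\iota^iA_i$. By~\eqref{eq:dpi},
\[
\dpi h+h\dpi=\sum_iA_i\widehat H^i
+\sum_{i,j}\theta_j\iota^i\Big([\widehat H^j,A_i]+\sum_k(\partial_i\pi^{jk})A_k\Big)
+\sum_k\iota^k[A_k,Q].
\]
The first sum has order at most $m$ because $\alpha$ is a syzygy, and the last
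has order less than $m$. So the whole operator has order at most $m$, with
symbol $\tau=s+\sum_{i,j}N^j_i\theta_j\iota^i$, where
\[
s=\sum_{i,l}\partial_{\xi_l}\alpha_i\,\partial_lH^i,\qquad
N^j_i=\{H^j,\alpha_i\}_0+\sum_k(\partial_i\pi^{jk})\alpha_k .
\]
We claim that at each point $(z,\xi)\in\Sigma$, the matrix $N$ is nilpotent and
$s=-\langle\alpha,\zeta\rangle$. Granting this, the derivation
$\sum N^j_i\theta_j\iota^i$ of the exterior algebra is also nilpotent, so
$\det\tau$ is a power of $-\langle\alpha,\zeta\rangle$ on $\Sigma$, and
Lemma~\ref{lem:homotopy} finishes the proof.

\emph{The matrix $N$.} Let $E$ be the space of $\beta\in T^*_zW$ such that
$\sum_j\beta_j\,\dd H^j=0$ at $(z,\xi)$. The $\dd\xi$- and $\dd z$-components
of this equation say that $\beta\in\fg_z$ and $[\beta,\xi]=0$, so $E$ is the
centralizer of $\xi$ in $\fg_z$. Differentiating a syzygy shows that its value
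at $(z,\xi)$ lies in $E$. This applies to $\alpha$, and also to each
$N^j=(N^j_i)_i$, since~\eqref{eq:jacobi} gives
$\sum_iN^j_iH^i=\{H^j,\sum_i\alpha_iH^i\}_0=0$. Hence the linear map
$\beta\mapsto\sum_j\beta_jN^j$ takes $T^*_zW$ into $E$. For $\beta\in E$ the
terms $\sum_j\beta_j\{H^j,\alpha_i\}_0$ vanish, so its restriction to $E$ is
$\beta\mapsto[\beta,\alpha]$.

Now in any finite-dimensional complex Lie algebra, the generalized kernel of
$\ad\xi$ is a Cartan subalgebra, and in particular nilpotent, for a dense set
of elements $\xi$ (the regular ones; see~\cite[Chapter III]{Serre}). For such
$\xi\in\fg_z$, the Lie algebra $E$ is nilpotent, and hence so is the matrix
$N$. By continuity, $N$ is nilpotent for all $\xi\in\fg_z$.

\emph{The scalar $s$.} Put
$u=\sum_{i,l}\partial_l\alpha_i\,\partial_{\xi_l}H^i$. On $\Sigma$ we have
\[
0=\tr N=u-s-\langle\alpha,\zeta\rangle,\qquad
0=\sum_l\partial_l\partial_{\xi_l}\Big(\sum_i\alpha_iH^i\Big)
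=u+s+\langle\alpha,\zeta\rangle .
\]
Subtracting gives $s=-\langle\alpha,\zeta\rangle$, as claimed.
\end{proof}

\section{The Hilbert scheme in terms of matrices}\label{sec:matrices}

This section collects standard formulae; compare~\cite{Bottacin},
\cite[Chapter 1]{Nakajima} and~\cite[Section 4]{MPS}.

\subsection{Charts}

The variety $W=(\CC^2)^{[n]}$ of ideals $I\subset O$ of colength $n$ is smooth
of dimension $2n$, and the reduced subschemes are dense in it~\cite{Fogarty}.
Its tangent space at $I$ is $\Hom_O(I,O/I)$. Our convention is that
$g\equiv\epsilon v(g)$ for all $g\in I$ in the first-order deformation of $O/I$
defined by $v$.

Fix an $n$-dimensional subspace $R\subset O$, and work in the open set of
ideals for which $O=I\oplus R$; such sets cover $W$. Identifying $O/I$ with
$R$, multiplication by $g\in O$ becomes a matrix-valued function $M_g$ on this
chart. For $r\in R$ we have $gr-M_gr\in I$, whence
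\begin{equation}\label{eq:derivative}
\dd M_g(v)\,r=v(gr-M_gr).
\end{equation}
We abbreviate $X=M_x$ and $Y=M_y$.

\subsection{The Poisson structure}

Let $\omega$ be Beauville's symplectic form on $W$, which equals
$\sum_i\dd x_i\wedge\dd y_i$ on the locus of distinct points $(x_i,y_i)$. We
identify $TW$ with $T^*W$ by $v\mapsto\xi=\omega(-,v)$. Let $f$ be a
holomorphic function on an open set $U\subset\CC^2$, let $\pi$ be the Poisson
structure on $U^{[n]}\subset W$ induced by $f\,\partial_x\wedge\partial_y$, and
put $F=f(X,Y)$.

\begin{lemma}\label{lem:formulae}
The modular vector field $\zeta$ of $\pi$ with respect to $\omega^n$ is the one
induced by the vector field $f_y\partial_x-f_x\partial_y$ on $U$. Moreover,
\[
\omega=\tr(\dd X\wedge\dd Y),\qquad \pi^\sharp\xi=fv,\qquad
\omega(\zeta,v)=\tr\dd F(v).
\]
\end{lemma}

\begin{proof}
It suffices to work on the dense locus of distinct points. There
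$\pi=\sum_if(x_i,y_i)\partial_{x_i}\wedge\partial_{y_i}$ and
$\tr F=\sum_if(x_i,y_i)$, so everything except the formula for $\omega$ is
immediate. For that, diagonalize $X$ and $Y$ simultaneously by a matrix $g$,
and put $\gamma=g^{-1}\dd g$. Then
\[
\tr(\dd X\wedge\dd Y)=\sum_i\dd x_i\wedge\dd y_i
-\sum_{i\ne j}(x_i-x_j)(y_i-y_j)\,\gamma_{ij}\wedge\gamma_{ji},
\]
and the last sum cancels on exchanging $i$ and $j$.
\end{proof}

\section{The nilpotent cone}\label{sec:cone}

Throughout this section $f=xy$, so that $F=XY=YX$.

\subsection{Two decompositions of one matrix}

Write $\dot X=\dd X(v)$, $\dot Y=\dd Y(v)$ and $\dot F=\dd F(v)$, regarded as
matrices of fibrewise linear functions on $TW\cong T^*W$.
By~\eqref{eq:derivative} and Lemma~\ref{lem:formulae},
\begin{equation}\label{eq:anchor}
\dd X(\pi^\sharp\xi)=F\dot X,\qquad \dd Y(\pi^\sharp\xi)=F\dot Y,
\end{equation}
so the entries of $F\dot X$ and $F\dot Y$ lie in $\cJ$. Both halves of
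Theorem~\ref{thm:cone} will come from the four matrices
\[
a_1=\dot YX,\qquad a_2=Y\dot X,\qquad b_1=\dot XY,\qquad b_2=X\dot Y.
\]
Differentiating $YX=F=XY$, and multiplying out, we find
\begin{equation}\label{eq:four}
a_1+a_2=\dot F=b_1+b_2,\qquad a_1a_2=\dot YF\dot X,\qquad b_1b_2=\dot XF\dot Y .
\end{equation}
In particular, $a_1a_2$ and $b_1b_2$ have entries in $\cJ$. Furthermore, $a_1$
and $b_2$ have the same characteristic polynomial, as do $a_2$ and $b_1$. Since
$(1-ta_1)(1-ta_2)=1-t\dot F+t^2a_1a_2$, and likewise for $b_1,b_2$, it follows
that
\begin{equation}\label{eq:det}
\det(1-t\dot F+t^2a_1a_2)=\det(1-t\dot F+t^2b_1b_2).
\end{equation}

Suppose now that $(I,v)\in\Sigma$, i.e.~$fv=0$. Then $v$ takes values in the
submodule $K=\ker F=(I:f)/I$ of $O/I$. The $O$-linear map $(I:f)\to K$ given by
$g\mapsto v(fg)$ kills $I$, so it defines an $O$-linear endomorphism of $K$.
By~\eqref{eq:derivative}, the matrix $\dot F$ has image in $K$, and its
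restriction to $K$ is this endomorphism. Therefore $\cN$ is the subvariety of
$\Sigma$ on which $\dot F$ is nilpotent.

\subsection{The characteristic variety is nilpotent}

For $m\ge0$, define a section of $\Sym^{m+1}\cT_W\otimes\Omega^1_W$ over our
chart by
\[
\alpha^{(m)}=\tr\big(\dot F^m\dot Y\,\dd X-\dot F^m\dot X\,\dd Y\big).
\]
Note that $\alpha^{(0)}=\omega(-,v)=\xi$ is the tautological one-form.

\begin{proposition}\label{prop:nilpotent}
The function $\pi(\alpha^{(m)},\xi)$ lies in $\cJ^2$, and
$\langle\alpha^{(m)},\zeta\rangle=\tr\dot F^{m+1}$ on $\Sigma$. Consequently
$\Char(\pi)\subset\cN$.
\end{proposition}

\begin{proof}
By~\eqref{eq:anchor} and~\eqref{eq:four},
\[
-\pi(\alpha^{(m)},\xi)=\langle\alpha^{(m)},\pi^\sharp\xi\rangle
=\tr\big(\dot F^m(a_1a_2-b_1b_2)\big).
\]
Divide~\eqref{eq:det} by $\det(1-t\dot F)$, working with formal power series in
$t$. Since $\det(1+C)\equiv1+\tr C$ modulo $\cJ^2$ for a matrix $C$ with
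entries in $\cJ$, we obtain
\[
\tr\big((1-t\dot F)^{-1}(a_1a_2-b_1b_2)\big)\equiv0\pmod{\cJ^2}.
\]
The coefficient of $t^m$ gives the first statement.

At a point $(I,v)\in\Sigma$, the map $v$ takes values in $K$, on which $\dot F$
is $O$-linear. Hence $v_m=\dot F^m\circ v$ is again a tangent vector at $I$,
and $\dd M_g(v_m)=\dot F^m\,\dd M_g(v)$ by~\eqref{eq:derivative}. Using
Lemma~\ref{lem:formulae}, we deduce that $\alpha^{(m)}=\omega(-,v_m)$ at this
point, and that
\[
\langle\alpha^{(m)},\zeta\rangle=\omega(\zeta,v_m)=\tr\dd F(v_m)=\tr\dot F^{m+1}.
\]
Theorem~\ref{thm:equations} now shows that all positive powers of $\dot F$ are
traceless on $\Char(\pi)\subset\Sigma$, so $\dot F$ is nilpotent there.
\end{proof}

\subsection{The nilpotent cone is isotropic}

Let $\KK$ be the field of germs of meromorphic functions of one variable, with
the derivative denoted by a prime. Given a nilpotent $n\times n$ matrix $C$
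over $\KK$, choose $g\in\mathrm{GL}_n(\KK)$ such that $g^{-1}Cg$ is strictly
upper triangular, and set
\[
\kappa(C)=\tr(Cg'g^{-1}).
\]

\begin{lemma}\label{lem:kappa}
The element $\kappa(C)\in\KK$ is independent of $g$. For $n\times n$ matrices
$A,B$ over $\KK$, the following statements hold:
\begin{enumerate}
\item If $A$ and $B$ are nilpotent and $AB=0$, then $A+B$ is nilpotent and
$\kappa(A+B)=\kappa(A)+\kappa(B)$.
\item If $AB$ is nilpotent, then $\tr(BA')=\kappa(AB)-\kappa(BA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $g$ by $gb$, with $b$ upper triangular, changes $\kappa(C)$ by
$\tr(g^{-1}Cg\,b'b^{-1})=0$. By the Bruhat decomposition, after such
replacements any two choices of $g$ differ by right multiplication by a
permutation matrix, and then they have the same value of $g'g^{-1}$.

For statement 1, a word in $A$ and $B$ is zero unless it has the form
$B^iA^j$, so all words of length $2n$ vanish. Hence a single $g$ makes both
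matrices strictly upper triangular, and the formula for $\kappa$ is linear in
$C$.

For statement 2, observe that there are lines $L_1,L_2\subset\KK^n$ with
$AL_1\subset L_2$ and $BL_2\subset L_1$. Indeed, if both matrices are singular,
take lines in their kernels. If $A$ is invertible then $B$ is singular, and we
take $L_2\subset\ker B$ and $L_1=A^{-1}L_2$; the remaining case is symmetric.
Passing to the quotients and repeating, we can write $A=gA_0h^{-1}$ and
$B=hB_0g^{-1}$ with $A_0,B_0$ upper triangular. Since $AB$ is nilpotent, for
each $i$ one of the entries $(A_0)_{ii},(B_0)_{ii}$ is zero in $\KK$. Thus
$A_0B_0$, $B_0A_0$ and $B_0A_0'$ are strictly upper triangular, and
\[
\tr(BA')=\tr(ABg'g^{-1})+\tr(B_0A_0')-\tr(BAh'h^{-1})=\kappa(AB)-\kappa(BA).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cone}]
In view of Proposition~\ref{prop:nilpotent}, it remains to prove isotropy. We
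show that the tautological one-form vanishes along every holomorphic arc in
$\cN$. It then vanishes on the smooth locus of $\cN$, and so does its
differential.

On $\cN$ we have $a_1a_2=b_1b_2=0$, so that
$\det(1-ta_1)\det(1-ta_2)=\det(1-t\dot F)=1$. Both factors are polynomials in
$t$, and therefore $a_1$ and $a_2$ are nilpotent. The same holds for $b_1$ and
$b_2$. Along an arc, all of our matrices have entries in $\KK$, and the two
parts of Lemma~\ref{lem:kappa} show that the tautological form takes the value
\[
\tr(\dot YX')-\tr(\dot XY')
=\big(\kappa(b_2)-\kappa(a_1)\big)-\big(\kappa(a_2)-\kappa(b_1)\big)
=\kappa(\dot F)-\kappa(\dot F)=0. \qedhere
\]
\end{proof}

\section{Holonomicity}\label{sec:holonomicity}

We now prove Theorem~\ref{thm:main}. As recalled in the introduction,
condition 1 implies condition 2 for any Poisson manifold, so two implications
remain.

\subsection{Nodal curves: 3 implies 1}

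Suppose that $D$ is at worst nodal. Near any point $p\in S$ there are
coordinates, not necessarily centred at $p$, in which
\[
\sigma=c\,xy\,\partial_x\wedge\partial_y,\qquad c\in\CC^\times .
\]
This is a well-known normal form~\cite{Arnold}, which can be obtained as
follows. Start with coordinates in which $p=(x_0,y_0)$ and
$\sigma=c\,u^{-1}xy\,\partial_x\wedge\partial_y$ with $u(p)=1$. Replacing $x$
by $x\exp\int_{x_0}^x(u(s,y_0)-1)\,\dd s/s$ arranges that $u(x,y_0)=1$. Then
replacing $y$ by $y\exp\int_{y_0}^y(u(x,s)-1)\,\dd s/s$ arranges that $u=1$.

Splitting a subscheme into its connected components, we see that $S^{[n]}$ is
locally a product of open subsets of Hilbert schemes $(\CC^2)^{[n_i]}$, with
$\sum n_i=n$, each carrying a nonzero constant multiple of the Poisson
structure of Section~\ref{sec:cone}. The sections $\alpha^{(m)}$ of each factor
still satisfy the hypothesis of Theorem~\ref{thm:equations} on the product, and
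they give the same equations up to constants. Hence the characteristic variety
lies in the product of the nilpotent cones. By Theorem~\ref{thm:cone}, this
product has dimension at most $\sum2n_i=2n$, so $S^{[n]}$ is holonomic.

\subsection{Other singularities: 2 implies 3}

Suppose that $D$ has a singular point other than a node; we allow $D$ to be
non-reduced there. We use the ideals of colength six introduced for the cusp
in~\cite[Section 3.3]{MPS}, and check that they work for every such
singularity.

Choose coordinates centred at the point such that
$\sigma=f\,\partial_x\wedge\partial_y$ and the quadratic part of $f$ is a
(possibly zero) multiple of $y^2$. Give $x$ and $y$ the weights $2$ and $3$,
and let $V_k$ be the ideal generated by the monomials of weight at least $k$.
Then $f\in V_6$. For $c\in\CC$, consider the ideal
\[
I_c=(y^2-cx^3)+V_7=(g_1,g_2,g_3),\qquad
g_1=y^2-cx^3,\quad g_2=x^2y,\quad g_3=x^4 .
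\]
The quotient has basis $1,x,y,x^2,xy,x^3$, so these ideals form a curve in
$S^{[6]}$. The vector field $f_y\partial_x-f_x\partial_y$ maps $V_6$ into
$V_7$. It therefore preserves $I_c$, and $\zeta$ vanishes at $I_c$ by
Lemma~\ref{lem:formulae}.

To see that $\pi$ also vanishes at $I_c$, let $v$ be a tangent vector and put
$u_i=v(g_i)$. The relations between the generators give
\[
x^2u_2=yu_3,\qquad x^2u_1=yu_2-cxu_3 .
\]
In the quotient, multiples of $x^2$ lie in the span of $x^2,x^3$, while
multiples of $y$ lie in the span of $y,xy,x^3$. Comparing the coefficients of
$x^2$, $y$ and $xy$ in the first equation shows that $u_2$ and $u_3$ have no
constant term, and that $u_3$ has no term in $x$. The coefficient of $x^2$ in
the second equation then shows that $u_1$ has no constant term. Thus $v$ takes
values in $(x,y)/I_c$. Since $f\cdot(x,y)\subset V_8\subset I_c$, we get
$fv=0$, and so $\pi^\sharp=0$ at $I_c$.

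Each point $I_c$ is therefore a characteristic leaf, and every neighbourhood of
$I_0$ contains infinitely many of them. So condition 2 fails for $n=6$, which
completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
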